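\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\cl}[2]{\overline{#1(K)}^{\,#2}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\newtheorem{notat}[defi]{Notation}
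\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prp}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}

\title[Almost strong approximation off any infinite set]{Almost strong approximation off an arbitrary infinite set of places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected linear algebraic group over a number field $K$. For an infinite set of places $S$ containing all the archimedean ones, Cao and Wang showed that almost strong approximation (ASA) off $S$ is equivalent to the finiteness of a subgroup $B_S(G)$ of the Brauer group. We prove this criterion for every infinite $S$, however sparse, give the exact index, and extend the criterion to homogeneous spaces with connected stabilizers. The new ingredient is a transcendence theorem of Waldschmidt and Masser. For an infinite set $S$ of finite places, we also compute the identity component of the closure of $G(K)$ after finitely many places are deleted from $S$. No deletion is needed if one assumes the algebraic independence of logarithms.
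\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Almost strong approximation and the archimedean places}
Let $K$ be a number field, with set of archimedean places $\infty_K$ and adele ring $\A_K$. A set of places $S$ gives a decomposition $\A_K=\A_{K,S}\times\A_K^S$ into the adeles at $S$ and the adeles off $S$. Put $S_f:=S\setminus\infty_K$ and $K_\infty:=\A_{K,\infty_K}$. For a $K$-variety $X$, write $\cl{X}{S}$ for the closure of $X(K)$ in $X(\A_K^S)$.

\begin{defi}\label{def-asa}
Let $S$ be infinite. The variety $X$ satisfies \textbf{almost strong approximation} (ASA) off $S$ if $\cl{X}{S}$ has non-empty interior in $X(\A_K^S)$.
\end{defi}

For a connected linear group $G$, this means that $\cl{G}{S}$ has finite index (Lemma \ref{lem-char}), which is the definition of Rapinchuk and Tralle \cite{RT25}. The property was obtained off generalized arithmetic progressions by Prasad and Rapinchuk \cite{PR01} for tori, and in \cite{RT25} for reductive groups, under a condition on a splitting field. Cao and Wang \cite{CW25} passed to sets of positive Dirichlet density; see also \cite[\S4]{Ra26} for upper density. Their result rests on a criterion in terms of the Brauer group.

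\begin{notat}
Let $\Br_e(G)$ be the group of classes in $\Br(G)$ which vanish over $\overline K$ and at the neutral element. Set
\begin{align*}
B_S(G)&:=\{b\in\Br_e(G)\mid b=0\text{ in }\Br(G_{K_v})\text{ for all }v\in S\},\\
B'_S(G)&:=\{b\in\Br_e(G)\mid b(g)=0\text{ for all }g\in G(K_v),\ v\in S\}.
\end{align*}
Then $B_S(G)$ has finite index in $B'_S(G)$, and the two agree if $S$ has no real place (see \S\ref{sec-prelim}). For $B\subset\Br(X)$, we denote by $X(\A_K^S)^B$ the set of points $(x_v)$ with $\sum_{v\notin S}\mathrm{inv}_v\,b(x_v)=0$ for all $b\in B$.
\end{notat}

\begin{thm}[{\cite[Thm. 1.13]{CW25}}]\label{thm-CW}
If $S$ is infinite and $S\supset\infty_K$, then a connected linear $K$-group $G$ satisfies (ASA) off $S$ if and only if $B_S(G)$ is finite.
\end{thm}

The hypothesis $S\supset\infty_K$, also made in \cite{RT25,Ra26}, means that nothing is approximated at the archimedean places. Brauer classes are constant on archimedean connected components, and accordingly \cite[Rem. 4.2]{CW25} treats other sets $S$ only after multiplying $G(K)$ by these components. Our main result removes the hypothesis.

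\begin{thm}\label{thm-main}
Let $G$ be a connected linear algebraic group over a number field $K$, and let $S$ be any infinite set of places of $K$. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ satisfies (ASA) off $S$;
\item[(b)] $G$ satisfies (ASA) off $S\cup\infty_K$;
\item[(c)] $B_S(G)$ is finite.
\end{enumerate}
When they hold,
\[
\cl{G}{S}=G(\A_K^S)^{B'_S(G)}\qquad\text{and}\qquad [G(\A_K^S):\cl{G}{S}]=\frac{|B'_S(G)|}{|\Sha^1(K,G)|}.
\]
\end{thm}

Thus the archimedean places can always be deleted from $S$ without losing (ASA). This is false for a single finite place (Example \ref{ex-finite}). No density is assumed, and the theorem applies to sets of arbitrarily slow growth (Example \ref{ex-sparse}). The group $B'_S(G)$ is needed in the formula: the bound $|B_S(G)|$ for the index, stated in \cite[Thm. 1.13]{CW25}, can fail because of a real place (Example \ref{ex-real}).

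The first consequence is \cite[Thm. 1.10]{CW25} without its hypothesis $S\supset\infty_K$.

\begin{coro}\label{cor-density}
Let $Z$ be the maximal central torus of $G^{red}$ and $Q$ the kernel of $G^{sc}\times Z\to G^{red}$. Let $L/K$ be a finite Galois extension splitting $Z$ and $\hat Q$. If the places of $S$ which split completely in $L$ have positive Dirichlet density, then $G$ satisfies (ASA) off $S$.
\end{coro}

The second is the case $G=\Gm$.

\begin{coro}\label{cor-hecke}
Let $S$ be an infinite set of places. Suppose that only finitely many Hecke characters of finite order are trivial on $K_v^\times$ for all $v\in S$. Then no Hecke character of infinite order has this property. In particular, $K^\times$ is dense in $(\A_K^S)^\times$ if and only if no non-trivial abelian extension of $K$ splits completely at all places of $S$.
\end{coro}

Now let $X=G/H$, with base point $x_0$ and projection $\pi:G\to X$. Following Borovoi and Demarche \cite{BD13}, consider the group $B(X):=\{b\in\Br(X)\mid\pi^*b\in\Br_e(G)\}$, which may contain transcendental classes. Put
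\[
B_S(X):=\mathrm{Ker}\Big(B(X)\to\prod_{v\in S}\Br(X_{K_v})\Big).
\]

\begin{thm}\label{thm-homog}
Let $G$ be a connected linear $K$-group, $H$ a closed $K$-subgroup, $X=G/H$, and $S$ any infinite set of places.

(1) $X$ satisfies (ASA) off $S$ if and only if it satisfies (ASA) off $S\cup\infty_K$. In that case $\cl{X}{S}$ is a union of connected components of $X(\A_K^S)$.

(2) If $H$ is connected, then $X$ satisfies (ASA) off $S$ if and only if $B_S(X)$ is finite. In that case $\cl{X}{S}$ is open, and is the projection of $X(\A_K^{S_f})^{B_{S_f}(X)}$.
\end{thm}

\subsection{The closure of rational points and the Brauer--Manin obstruction}
When $B_S(G)$ is infinite, one may still ask whether it cuts out $\cl{G}{S}$. This can fail for sets of density arbitrarily close to $1$ (Example \ref{ex-BM}). The failure is measured by a torus over $\Q$.

\begin{notat}\label{not-R}
Let $T:=G^{tor}$ be the maximal toric quotient of $G$, and put $R:=\Res_{K/\Q}T$ and $d:=\dim R$. For a place $v$ above a prime $p$, let $R_v$ be the smallest $\Q$-subtorus of $R$ such that $T(K_v)\subset R(\Q_p)$ has bounded image in $(R/R_v)(\Q_p)$. It is read off from a decomposition group by \eqref{eq-Rv}, and only finitely many subtori occur.

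Let $R_S$ be the subtorus generated by the $R_v$ with $v\in S_f$. Let $R_S^{\ess}\subset R_S$ be generated by those subtori which equal $R_v$ for infinitely many $v\in S_f$. For a $\Q$-subtorus $R'\subset R$, let $G^+[R']$ be the identity component of the inverse image of $R'(\R)$ under $G(K_\infty)\to T(K_\infty)=R(\R)$.
\end{notat}

Let $\cL:=\{\lambda\in\C\mid e^\lambda\in\overline\Q\}$. We write (AIL) for the statement that $\Q$-linearly independent elements of $\cL$ are algebraically independent. It is a special case of Schanuel's conjecture.

\begin{thm}\label{thm-closure}
Let $S$ be an infinite set of finite places, and $C_S$ the identity component of $\cl{G}{S}$.

(1) One has $G^+[R_S^{\ess}]\subset C_S\subset G^+[R_S]$. Moreover $\cl{G}{S}=G(\A_K^S)^{B_S(G)}$ if and only if $C_S=G^+[R]$.

(2) Suppose that $R_S$ does not change when the places above any $d^2-d+1$ primes are deleted from $S$. Then $C_S=G^+[R_S]$.

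(3) If (AIL) holds, then $C_S=G^+[R_S]$ without further hypothesis.
\end{thm}

Deleting finitely many places from $S$ always achieves $R_S=R_S^{\ess}$. So, unconditionally, the Brauer--Manin obstruction is the only one off every cofinite subset of $S$ if and only if $R_S^{\ess}=R$.

We do not prove the equality $C_S=G^+[R_S]$ unconditionally for all $S$; it contains a case of the four exponentials conjecture (Example \ref{ex-four}). A proof of Schanuel's conjecture has recently been proposed (see the account in \cite[\S9]{ATG}). We have not checked it, and (AIL) is used only in part (3).

The proof of Theorem \ref{thm-main} has two steps. Finiteness of $B_S(G)$ forces $R_S^{\ess}=R$. Transcendence theory then excludes automorphic characters of infinite order which are trivial at $S$. The idea of studying Hecke characters and real density in this way is due to Waldschmidt \cite{Wa81,Wa82,Wa94}. See also Roy \cite{Ro92} on the question of Colliot-Th\'el\`ene and Sansuc about dense finitely generated subgroups of $K_\infty^\times$, and Emsalem \cite{Em87} for a $p$-adic counterpart. Proposition \ref{prp-key} adapts this method to arbitrary tori and sets of places. As in \cite{CW25}, characters of finite order are handled by a theorem of Demarche.

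\section{Notation and preliminary results}\label{sec-prelim}

A \emph{character} of a locally compact group is a continuous homomorphism to $\R/\Z$. We write $B^D:=\mathrm{Hom}(B,\Q/\Z)$ for a discrete torsion abelian group $B$, and $M^+$ for the identity component of a Lie group $M$. The finite adeles are denoted by $\A_K^\infty$.

Let $G$ be a connected linear $K$-group. Let $G^{red}$ be its maximal reductive quotient, $G^{sc}$ the universal cover of the derived group of $G^{red}$, and $G^{scu}:=G\times_{G^{red}}G^{sc}$. The projection $q:G\to T=G^{tor}$ has connected kernel, with the same Lie algebra as $G^{scu}$. The central torus of a Levi subgroup is isogenous to $T$ via $q$. Hence there is a homomorphism $j:T\to G$ such that $q\circ j$ is the $n$-th power map for some $n\geq1$.

The following facts are standard.
\begin{enumerate}
\item[(F1)] For $U\subset G(\A_K^\infty)$ compact open, the set $G(K)\backslash G(\A_K)/G(K_\infty)^+U$ is finite \cite[Thm. 5.1]{PR94}.
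\item[(F2)] Every infinite set of places contains a non-empty finite set $S_0$ of finite places off which $G^{sc}$, and hence $G^{scu}$, satisfies strong approximation \cite[Thms. 6.7 and 7.12]{PR94}.
\item[(F3)] A smooth surjective morphism of $K$-varieties with geometrically connected fibres is open on adelic points \cite[Thm. 4.5]{Co12}.
\item[(F4)] Let $k$ be a completion of $K$. The evaluation pairing $G(k)\times\Br_e(G_k)\to\Q/\Z$ is bi-additive \cite[Lem. 6.6]{Sa81}. If $k$ is non-archimedean, its right kernel is trivial (\cite{Bo98,De11}; see \cite[Cor. 3.4]{CW25}). If $k$ is archimedean, $\Br_e(G_k)$ is finite \cite[Cor. 7]{BvH09}.
\end{enumerate}
By (F4), we have inclusions of finite index
\begin{equation}\label{eq-comm}
B_{S\cup\infty_K}(G)\subset B_S(G)\subset B'_S(G)\subset B_{S_f}(G).
\end{equation}
Each $b\in\Br_e(G)$ defines a character $\chi_b:g\mapsto\sum_v\mathrm{inv}_v\,b(g_v)$ of $G(\A_K)$, which is trivial on $G(K)$.

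\begin{thm}[{\cite[Cor. 3.20]{De11}}]\label{thm-dem}
Let $S_0$ be as in (F2). The homomorphism $a_G:G(\A_K)\to\Br_e(G)^D$ given by the $\chi_b$ has kernel $\overline{G(K)\,G^{scu}(\A_{K,S_0})\,G(K_\infty)^+}$. Its cokernel is finite, of order $|\Sha^1(K,G)|$.
\end{thm}

Define the closed subgroup
\[
N_S(G):=\overline{G(K)\,G(\A_{K,S})}=G(\A_{K,S})\times\cl{G}{S}\subset G(\A_K).
\]
Let $\cX_S(G)$ be the group of characters of $G(\A_K)$ which are trivial on $N_S(G)$. Equivalently, they are trivial on $G(K)$ and on $G(K_v)$ for all $v\in S$.

\begin{lem}\label{lem-char}
Let $S$ be infinite.

(1) $N_S(G)$ contains the image of $G^{scu}(\A_K)$ and is normal with abelian quotient. The group $G$ satisfies (ASA) off $S$ if and only if this quotient is finite, that is, if and only if $\cX_S(G)$ is finite.

(2) A character in $\cX_S(G)$ has finite order if and only if it is trivial on $G(K_\infty)^+$. The map $b\mapsto\chi_b$ sends $B'_S(G)$ onto the torsion subgroup of $\cX_S(G)$, with kernel of order $|\Sha^1(K,G)|$.

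(3) For $U\subset G(\A_K^\infty)$ compact open, only finitely many $b\in\Br_e(G)$ satisfy $\chi_b(U)=0$.
\end{lem}

\begin{proof}
(1) The first claim follows from (F2). The commutator map of $G$ lifts to a morphism $G\times G\to G^{scu}$, so $N_S(G)$ contains all commutators. A closed subgroup of finite index is open. Conversely, if $N_S(G)$ has an interior point, it contains some $G(K_\infty)^+U$, and has finite index by (F1). Finally $\cX_S(G)$ is the Pontryagin dual of the quotient.

(2), (3) By (F1), the group $P:=G(\A_K)/\mathrm{Ker}(a_G)$ is compact, and the image of $U$ has finite index in it. So $a_G$ identifies $P$ with a closed subgroup of $\Br_e(G)^D$. By duality, $b\mapsto\chi_b$ maps $\Br_e(G)$ onto the character group of $P$, with kernel of order $|\Sha^1(K,G)|$. This gives (3).

A character of finite order is trivial on $G(K_\infty)^+$. If $\chi\in\cX_S(G)$ is trivial on $G(K_\infty)^+$, it factors through $P$, because we may take $S_0\subset S$. It is then some $\chi_b$, and has finite order. Lastly, $\chi_b\in\cX_S(G)$ exactly when $b\in B'_S(G)$.
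\end{proof}

Our input from transcendence theory is the following.

\begin{thm}[Waldschmidt--Masser \cite{Wa81,Ma81}; see {\cite[Thm. 1.6]{Da23}}]\label{thm-WM}
Let $M$ be an $m\times n$ matrix with entries in $\cL$ and of rank less than $mn/(m+n)$. Then there are $P_1\in\mathrm{GL}_m(\Q)$ and $P_2\in\mathrm{GL}_n(\Q)$ such that $P_1MP_2$ has an $m'\times n'$ block of zeros with $m'/m+n'/n>1$.
\end{thm}

We use it through a known consequence (cf. \cite{Em87}), whose short proof we recall.

\begin{coro}\label{cor-WM}
If $V\subset\C^m$ is a complex subspace with $V\cap\Q^m=0$, then $\dim_\Q(V\cap\cL^m)\leq m(m-1)$.
\end{coro}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Suppose that $V\cap\cL^m$ contains $n=m(m-1)+1$ vectors which are independent over $\Q$. They form a matrix of rank at most $m-1<mn/(m+n)$. Theorem \ref{thm-WM} gives $n'$ independent vectors of $V\cap\cL^m$ in a subspace defined over $\Q$ of dimension $e=m-m'<m$. Since $n'>ne/m\geq e(e-1)$, this contradicts the induction hypothesis.
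\end{proof}

\section{Automorphic characters of tori}

In this section $T$ is a $K$-torus and $R=\Res_{K/\Q}T$ has dimension $d$, so that $T(\A_K)=R(\A_\Q)$. Put $Y:=X_*(R)\otimes\Q$.

For a torus $A$ over a $p$-adic field $k$, the \emph{bounded} elements of $A(k)$ are those at which all algebraic characters take unit values. They form the maximal compact subgroup $A(k)^b$, and $A(k)/A(k)^b$ is torsion-free.

Let $v\mid p$. The group $T(K_v)$ has bounded image in $(R/R')(\Q_p)$ if and only if $R'_{\Q_p}$ contains the maximal split subtorus of the factor $\Res_{K_v/\Q_p}T$ of $R_{\Q_p}$. Hence $R_v$ exists. To compute it, fix a finite Galois extension $N/\Q$ which contains $K$ and splits $T$, with group $\Gamma$. Then $Y=\Q[\Gamma]\otimes_{\Z[\mathrm{Gal}(N/K)]}X_*(T)$. Let $\Gamma_w\subset\Gamma$ be the decomposition group of a place $w\mid v$ of $N$. The cocharacter space of the above factor is the $\Q[\Gamma_w]$-module generated by $1\otimes X_*(T)$. Taking its $\Gamma_w$-invariants, we get
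\begin{equation}\label{eq-Rv}
X_*(R_v)\otimes\Q=\Q[\Gamma]\cdot\Big(\sum_{\sigma\in\Gamma_w}\sigma\Big)\otimes X_*(T).
\end{equation}
This formula shows that:
\begin{enumerate}
\item[(R1)] there are only finitely many $R_v$, and isogenies of $T$ respect them;
\item[(R2)] $R_v=R$ if $p$ splits completely in $N$;
\item[(R3)] every $R_v$ contains the maximal $\Q$-split subtorus of $R$.
\end{enumerate}

We first give a necessary condition for (ASA). It refines the classical argument for finite $S$ (cf. \cite[Prop. 2.1]{Ra12}).

\begin{prp}\label{prp-necessary}
If $S$ is infinite and $T$ satisfies (ASA) off $S\cup\infty_K$, then $R_S^{\ess}=R$.
\end{prp}

\begin{proof}
Suppose that $A:=R/R_S^{\ess}$ is non-trivial, and let $f:R\to A$ be the projection. Let $\Sigma$ be the set of primes lying below some $v\in S_f$ with $R_v\not\subset R_S^{\ess}$. It is finite by (R1). Put
\[
U:=\prod_{v\notin S\cup\infty_K}T(K_v)^b\qquad\text{and}\qquad E:=T(K)\cap U.
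\]
The elements of $f(E)\subset A(\Q)$ are bounded at all primes outside $\Sigma$. By Dirichlet's unit theorem in $N$, the group $f(E)$ is finitely generated, say by $r$ elements.

There are infinitely many primes $\ell\notin\Sigma$ which split completely in $N$. By (R2), no place of $S$ lies above such an $\ell$. So $R(\Q_\ell)^b=X_*(R)\otimes\Z_\ell^\times$ is a direct factor of $U$. As $\mathrm{Ker}(f)$ is a torus, this factor maps onto $X_*(A)\otimes\Z_\ell^\times$, which has a quotient of order $2$.

Using $m$ such primes, we get a continuous surjection $U\to(\Z/2)^m$ whose restriction to $E$ factors through $f(E)$. Hence $[U:\overline E]\geq2^{m-r}$ for all $m$. But $U$ is compact open and $\overline E=U\cap\cl{T}{S\cup\infty_K}$. Therefore $\cl{T}{S\cup\infty_K}$ is not open, a contradiction.
\end{proof}

For the rest of the section, fix a character $\chi$ of $R(\A_\Q)/R(\Q)$. Identify $\Lie R(\C)$ with $Y\otimes\C$, so that $\mu(\exp z)=e^{\langle\mu,z\rangle}$ for $\mu\in X^*(R)$. There is a unique real linear form $s$ on $\Lie R(\R)$ such that $\chi(\exp z)=s(z)\bmod\Z$. Extend it $\C$-linearly to $Y\otimes\C$, and put
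\[
W:=\{y\in Y\mid s(y)=0\}.
\]
Let $R_\chi\subset R$ be the $\Q$-subtorus with cocharacter space $\bigcap_{\sigma\in\Gamma}\sigma W$. Then $\chi$ is trivial on $R_\chi(\R)^+$.

\begin{lem}\label{lem-global}
(1) Let $t\in R(\Q_p)$ with $\chi(t)=0$. There are $h\geq1$, $x\in R(\Q)$ and $z\in Y\otimes\cL$ such that $x=\exp z$ and $s(z)\in\Z$, the element $xt^{-h}$ is bounded at $p$, and $x$ is bounded at all other primes.

(2) Let $x\in R(\Q)$. Suppose that $\mu(x)$ is an algebraic unit for every $\mu\in X^*(R)$ orthogonal to $W$. Then the image of $x$ in $R/R_\chi$ is bounded at every prime.
\end{lem}

\begin{proof}
(1) The character $\chi$ is trivial on some compact open $U\subset R(\A_\Q^\infty)$. By (F1), for some $h\geq1$ we have $x=x_\infty t^hu$ in $R(\A_\Q)$, with $x\in R(\Q)$, $x_\infty\in R(\R)^+$ and $u\in U$. Then $\chi(x_\infty)=0$. Write $x_\infty=\exp z$ with $z\in\Lie R(\R)$, so that $s(z)\in\Z$. Since all the $\mu(x)$ are algebraic, $z$ lies in $Y\otimes\cL$.

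(2) As $x$ is rational, $(\sigma\mu)(x)=\sigma(\mu(x))$ is a unit for all $\sigma\in\Gamma$ and all such $\mu$. The characters $\sigma\mu$ generate a subgroup of finite index in $X^*(R/R_\chi)$.
\end{proof}

\begin{prp}\label{prp-key}
There are at most $d^2-d+1$ primes $p$ lying below a place $v$ such that $\chi$ is trivial on $T(K_v)$ and $R_v\not\subset R_\chi$. In particular, if $\chi\in\cX_S(T)$, then $R_S^{\ess}\subset R_\chi$.
\end{prp}

\begin{proof}
Suppose that there are $m=d^2-d+2$ such primes $p_1,\dots,p_m$. By the definition of $R_v$, we can choose $t_i\in R(\Q_{p_i})$ with $\chi(t_i)=0$ whose image in $R/R_\chi$ is unbounded. Let $h_i,x_i,z_i$ be given by Lemma \ref{lem-global} (1). The $s(z_i)$ are integers, so the lattice
\[
\Lambda:=\Big\{(n_i)\in\Z^m\ \Big|\ \sum_in_is(z_i)=0\Big\}
\]
has rank at least $m-1>d(d-1)$.

Put $Y':=Y/W$. The form $s$ descends to $Y'\otimes\C$, and its kernel $V$ there satisfies $V\cap Y'=0$. The map $(n_i)\mapsto\sum n_iz_i$ sends $\Lambda$ to $V\cap(Y'\otimes\cL)$, whose dimension over $\Q$ is at most $d(d-1)$ by Corollary \ref{cor-WM}. So there is a non-zero $(n_i)\in\Lambda$ with $\sum n_iz_i\in W\otimes\C$.

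The point $x:=\prod x_i^{n_i}\in R(\Q)$ satisfies $\mu(x)=1$ for every $\mu$ orthogonal to $W$. By Lemma \ref{lem-global} (2), its image in $R/R_\chi$ is bounded at every prime. But at $p_i$, the point $x$ is $t_i^{h_in_i}$ times a bounded element. For $n_i\neq0$ this is a contradiction.
\end{proof}

Under (AIL) there are no exceptional primes.

\begin{prp}\label{prp-AIL}
Assume (AIL). If $S$ is infinite and $\chi\in\cX_S(T)$, then $R_S\subset R_\chi$.
\end{prp}

\begin{proof}
Let $\cL_0\subset\cL$ be the $\Q$-subspace of all logarithms of algebraic units, and $F_0:=\Q(\cL_0)$. We claim that $s(Y)\subset F_0$.

Write $Y=Y^\Gamma\oplus Y^{an}$, where $Y^{an}$ corresponds to the maximal anisotropic subtorus $R^{an}$. By (R3) and Proposition \ref{prp-key}, $s$ vanishes on $Y^\Gamma$. Let $U\subset R(\A_\Q^\infty)$ be a compact open subgroup killed by $\chi$. Since $R^{an}(\A_\Q)/R^{an}(\Q)$ is compact \cite[Thm. 5.5]{PR94}, the group $E:=R^{an}(\Q)\cap(R^{an}(\R)^+\times U)$ is cocompact in $R^{an}(\R)^+$. So the vectors $z\in\Lie R^{an}(\R)$ with $\exp z\in E$ span $Y^{an}\otimes\C$. They lie in $Y^{an}\otimes\cL_0$ and satisfy $s(z)\in\Z$. Cramer's rule now proves the claim.

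Let $v\in S_f$ and $t\in T(K_v)$, and take $x,z$ as in Lemma \ref{lem-global} (1). Write
\[
z=z_0+\sum_iy_i\otimes\lambda_i,
\]
with $z_0\in Y\otimes\cL_0$, $y_i\in Y$, and $\lambda_i\in\cL$ linearly independent over $\Q$ modulo $\cL_0$. Then $\sum s(y_i)\lambda_i=s(z)-s(z_0)\in F_0$. By (AIL) the $\lambda_i$ are algebraically independent over $F_0$, so every $y_i$ lies in $W$. Thus $\mu(x)=e^{\langle\mu,z_0\rangle}$ is a unit whenever $\mu$ is orthogonal to $W$. By Lemma \ref{lem-global} (2), the image of $x$ in $R/R_\chi$ is bounded, and hence so is that of $t$. Therefore $R_v\subset R_\chi$.
\end{proof}

\section{The proofs of Theorem \ref{thm-closure} and Theorem \ref{thm-main}}

We return to a connected linear group $G$ and to Notation \ref{not-R}.

\begin{lem}\label{lem-reduce}
Let $S$ be infinite, and let $R'\subset R$ be a $\Q$-subtorus contained in $R_\chi$ for all $\chi\in\cX_S(T)$. Then $G^+[R']\subset N_S(G)$. In particular $G^+[R_S^{\ess}]\subset N_S(G)$.
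\end{lem}

\begin{proof}
Let $\psi\in\cX_S(G)$. Then $\psi\circ j\in\cX_S(T)$, so $\psi$ is trivial on $j(R'(\R)^+)$. It is trivial on the image of $G^{scu}(K_\infty)$ by Lemma \ref{lem-char} (1). The Lie algebras of these two groups span that of the connected group $G^+[R']$. So $\psi$ is trivial on $G^+[R']$. Since $\cX_S(G)$ separates the points of $G(\A_K)/N_S(G)$, the first assertion follows. The second then follows from Proposition \ref{prp-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closure}]
The finite adelic points are totally disconnected. So $C_S$ is the identity component of $N_S(G)$, and lies in $G(K_\infty)^+=G^+[R]$. The lower bound in (1) is Lemma \ref{lem-reduce}.

For the upper bound, put $A:=R/R_S$ and let $f:G(\A_K)\to A(\A_\Q)$ be the natural map. The group $U:=\prod_pA(\Q_p)^b$ is compact and $A(\Q)$ is discrete, so $A(\Q)U$ is closed. It contains $f(G(K))$ and $f(G(K_v))$ for all $v\in S$, hence it contains $f(N_S(G))$. Thus $f(C_S)$ is a connected subset of the countable group $A(\R)\cap A(\Q)U$. It is therefore trivial, and $C_S\subset G^+[R_S]$.

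By Lemma \ref{lem-char} (2), $C_S=G^+[R]$ if and only if every character in $\cX_S(G)$ is of the form $\chi_b$ with $b\in B'_S(G)=B_S(G)$. In that case $\cl{G}{S}=G(\A_K^S)^{B_S(G)}$. The converse holds because the right side always contains $G^+[R]$. This proves (1).

Under the hypothesis of (2), Proposition \ref{prp-key} gives $R_S\subset R_\chi$ for all $\chi\in\cX_S(T)$. Under (AIL), Proposition \ref{prp-AIL} gives the same. In both cases we conclude by Lemma \ref{lem-reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The implication (a)$\Rightarrow$(b) follows by projection.

Every character in $\cX_{S\cup\infty_K}(G)$ is trivial on $G(K_\infty)^+$. By Lemma \ref{lem-char}, (b) is therefore equivalent to the finiteness of $B'_{S\cup\infty_K}(G)$. By \eqref{eq-comm}, this is equivalent to (c).

Now assume (b) and (c). By (F3) applied to $q$, the torus $T$ satisfies (ASA) off $S\cup\infty_K$. Proposition \ref{prp-necessary} gives $R_S^{\ess}=R$, and Lemma \ref{lem-reduce} gives $G(K_\infty)^+\subset N_S(G)$. By Lemma \ref{lem-char} (2),
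\[
\cX_S(G)=\{\chi_b\mid b\in B'_S(G)\}.
\]
This group is finite, of order $|B'_S(G)|/|\Sha^1(K,G)|$. Duality yields (a) and both formulas.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-density} and \ref{cor-hecke}]
Under the hypothesis of Corollary \ref{cor-density}, the group $B_{S\cup\infty_K}(G)$ is finite; this is the Galois cohomology computation in the proofs of \cite[Thms. 5.3 and 1.10]{CW25}. Apply \eqref{eq-comm} and Theorem \ref{thm-main}.

In Corollary \ref{cor-hecke}, the torsion subgroup of $\cX_S(\Gm)$ is finite. So $B_S(\Gm)$ is finite by Lemma \ref{lem-char} (2), and $\cX_S(\Gm)$ is finite by Theorem \ref{thm-main}. The last assertion follows by class field theory.
\end{proof}

\section{The proof of Theorem \ref{thm-homog}}

Let $X=G/H$ and let $S$ be infinite. Consider the torus $T_X:=G^{tor}/q(H)$ and the natural map $p:X\to T_X$. This map is smooth and surjective. Its geometric fibres are orbits of $\mathrm{Ker}(q)$, hence are connected, so (F3) applies to it.

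\begin{lem}\label{lem-components}
If $T_X$ satisfies (ASA) off $S\cup\infty_K$, then $\cl{X}{S}$ is a union of connected components of $X(\A_K^S)$.
\end{lem}

\begin{proof}
Choose a subtorus $T'\subset G^{tor}$ which maps isogenously onto $T_X$. The group $G':=q^{-1}(T')$ is connected, acts transitively on $X$, and has maximal toric quotient $T'$. By Proposition \ref{prp-necessary} and (R1), the equality $R_S^{\ess}=R$ holds for $T'$. By Lemma \ref{lem-reduce}, the group $\cl{G'}{S}$ contains $G'(K_v)^+$ for all $v\in\infty_K\setminus S$. This group preserves $\cl{X}{S}$. The orbits of $G'(K_v)^+$ on $X(K_v)$ are open and connected, so they are the connected components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-homog} (1)]
One implication follows by projection. Suppose that $X$ satisfies (ASA) off $S\cup\infty_K$. By (F3), so does $T_X$. By Lemma \ref{lem-components},
\begin{equation}\label{eq-pieces}
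\cl{X}{S}=\bigsqcup_c\,c\times Z_c,
\end{equation}
where $c$ runs over the finitely many components of $\prod_{v\in\infty_K\setminus S}X(K_v)$ and each $Z_c$ is closed in $X(\A_K^{S\cup\infty_K})$. The union of the $Z_c$ is closed and contains $X(K)$, so it has non-empty interior. Hence so does some $Z_c$.
\end{proof}

From now on $H$ is connected. We recall three results, noting that \cite{BD13} writes $H\backslash G$ in place of $G/H$.

First, over any field of characteristic $0$, the finite group $\Pic(H)$ classifies the central extensions of $H$ by $\Gm$. Applying their coboundary maps to the class of an $H$-torsor $Z'\to Z$ over a smooth variety gives a functorial homomorphism $\Delta:\Pic(H)\to\Br(Z)$, whose image is the kernel of $\Br(Z)\to\Br(Z')$. For $\pi:G\to X$ one obtains an exact sequence \cite[Thm. 2.8]{BD13}
\begin{equation}\label{eq-sansuc}
\Pic(G)\to\Pic(H)\xrightarrow{\Delta}B(X)\xrightarrow{\pi^*}\Br_e(G).
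\end{equation}

Second, over a $p$-adic field $k$, the same coboundary maps define a bijection $H^1(k,H)\to\Pic(H)^D$, functorial in $H$. This is Kottwitz's theorem \cite[Thm. 1.2]{Ko86}, in the form given in \cite[\S9]{CT08} and \cite[\S\S2--3]{CTX09}.

Third, let $X(\A_K)_\bullet$ be obtained from $X(\A_K)$ by collapsing each archimedean connected component to a point.

\begin{thm}[{\cite[Thm. 1.4]{BD13}}]\label{thm-BD}
Let $S_0$ be as in (F2). The set of points of $X(\A_K)_\bullet$ orthogonal to $B(X)$ is the closure of $G^{scu}(\A_{K,S_0})\cdot X(K)$.
\end{thm}

By \eqref{eq-sansuc} and (F4), $B(X_{K_v})$ is finite for archimedean $v$. So the inclusions $B_{S\cup\infty_K}(X)\subset B_S(X)\subset B_{S_f}(X)$ have finite index. By \eqref{eq-sansuc} and Lemma \ref{lem-char} (3), the group
\[
F_U:=\{b\in B(X)\mid\chi_{\pi^*b}(U)=0\}
\]
is finite for every compact open subgroup $U\subset G(\A_K^\infty)$.

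\begin{lem}\label{lem-local}
Let $k$ be a completion of $K$.

(1) (cf. \cite[\S3]{BD13}) For $b\in B(X_k)$, $g\in G(k)$ and $x\in X(k)$, one has $b(gx)=(\pi^*b)(g)+b(x)$.

(2) If $k$ is non-archimedean and $F\subset B(X_k)$ is a finite subgroup, then the evaluation map $X(k)\to F^D$ is surjective.
\end{lem}

\begin{proof}
We work over $k$.

(1) Let $m:G\times X\to X$ be the action, and put $\beta:=m^*b-\mathrm{pr}_G^*\pi^*b-\mathrm{pr}_X^*b$. Since $\pi^*b\in\Br_e(G)$, the pull-back of $\beta$ to the $H$-torsor $G\times G\to G\times X$ is zero \cite[Lem. 6.6]{Sa81}. This torsor comes from $X$, so $\beta=\mathrm{pr}_X^*\Delta(\alpha)$ for some $\alpha\in\Pic(H)$. Restricting to $\{e\}\times X$ gives $\Delta(\alpha)=0$. Hence $\beta=0$.

(2) Let $\phi\in F^D$ and $F':=F\cap\mathrm{Ker}(\pi^*)$. Extend $\phi|_{F'}$ to $\mathrm{Ker}(\pi^*)$. By \eqref{eq-sansuc}, we get a character of $\Pic(H)$ which kills the image of $\Pic(G)$. By Kottwitz's theorem for $H$ and $G$, it corresponds to a class in $H^1(k,H)$ with trivial image in $H^1(k,G)$. This is the class of the fibre $\pi^{-1}(x)$ for some $x\in X(k)$. By the definition of $\Delta$, evaluation at $x$ agrees with $\phi$ on $F'$.

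The difference is thus a character of the finite group $\pi^*F\subset\Br_e(G_k)$. By (F4) it is evaluation at some $g\in G(k)$. By (1), the point $gx$ maps to $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-homog} (2)]
Suppose that $X$ satisfies (ASA) off $S$. Then $\cl{X}{S\cup\infty_K}$ contains an orbit of a compact open subgroup $U_2\subset G(\A_K^{S\cup\infty_K})$. Every $b\in B_{S\cup\infty_K}(X)$ is orthogonal to this orbit by global reciprocity. By Lemma \ref{lem-local} (1), $b$ lies in $F_{U_1\times U_2}$, where $U_1$ is any fixed compact open subgroup of $G(\A_{K,S_f})$. So $B_{S\cup\infty_K}(X)$ and $B_S(X)$ are finite.

Conversely, suppose that $B_S(X)$ is finite. The map $p^*$ sends $B_S(T_X)$ to $B_S(X)$. If $p^*b=0$, then $\chi_b$ vanishes on $p(X(\A_K))$, which is a neighbourhood of $1$ by (F3). So $p^*$ has finite kernel by Lemma \ref{lem-char} (3), and $B_S(T_X)$ is finite. By Theorem \ref{thm-main}, the hypothesis of Lemma \ref{lem-components} holds.

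Assume first that $S=S_f$. We show that
\begin{equation}\label{eq-BM}
\cl{X}{S}=X(\A_K^S)^{B_S(X)}.
\end{equation}
The inclusion $\subset$ is global reciprocity. Let $x$ be a point of the right side and $O$ a neighbourhood of $x$. Choose $U=U_1\times U_2$ as above with $U_2x\subset O$, and put $F:=F_U$.

For $v\in S$, let $F_v$ be the kernel of $F\to\Br(X_{K_v})$. By Lemma \ref{lem-local} (2), $X(K_v)$ maps onto $(F/F_v)^D$. As $F$ is finite, there is a finite set $S_1\subset S$ with $\bigcap_{v\in S_1}F_v=F\cap B_S(X)$. Then $\prod_{v\in S_1}X(K_v)$ maps onto the annihilator of $F\cap B_S(X)$ in $F^D$. The point $x$ defines an element of this annihilator. Hence there is $y\in X(\A_{K,S})$, equal to $x_0$ outside $S_1$, such that $(y,x)$ is orthogonal to $F$.

The image of $U$ in $B(X)^D$ is a compact subgroup with annihilator $F$, so it equals $(B(X)/F)^D$. By Lemma \ref{lem-local} (1), there is $u=(u_1,u_2)\in U$ such that $(u_1y,u_2x)$ is orthogonal to $B(X)$. Apply Theorem \ref{thm-BD} with $S_0\subset S$ and project off $S$. We find that $u_2x$ is a limit of rational points once the archimedean components are collapsed. By Lemma \ref{lem-components}, $u_2x\in\cl{X}{S}$. Since $u_2x\in O$, this proves \eqref{eq-BM}. Its right side is open because $B_S(X)$ is finite.

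For general $S$, apply this to $S_f$. The projection of $\cl{X}{S_f}$ to $X(\A_K^S)$ is open, and it is closed by \eqref{eq-pieces} for $S_f$. It contains $X(K)$ as a dense subset, so it equals $\cl{X}{S}$.
\end{proof}

\section{Examples}

\begin{exam}[Sparse sets]\label{ex-sparse}
List the cyclic extensions $E_1,E_2,\dots$ of $K$ of prime degree. Choose distinct finite places $v_i$ inert in $E_i$, with norms growing as fast as we please, and let $S=\{v_1,v_2,\dots\}$. By Corollary \ref{cor-hecke}, $K^\times$ is dense in $(\A_K^S)^\times$, archimedean factors included.
\end{exam}

\begin{exam}[A finite place cannot be deleted]\label{ex-finite}
Let $K=\Q$, and list the Hecke characters of prime order as $\psi_1,\psi_2,\dots$. We construct characters $\chi_n$ of distinct odd prime orders and distinct odd primes $q_n$ by induction.

By the Grunwald--Wang theorem, choose $\chi_n$ trivial at $q_1,\dots,q_{n-1}$ and non-trivial at $2$. Every non-zero element of $\langle\chi_1,\dots,\chi_n\rangle$ is then non-trivial at $2$. By Chebotarev's theorem, we can choose $q_n$ at which $\chi_1,\dots,\chi_n$ are trivial, and at which $\psi_n$ is non-trivial in case $\psi_n$ is trivial at $2$.

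Let $S=\{2,q_1,q_2,\dots\}$. No $\psi_n$ lies in $\cX_S(\Gm)$, so $\Gm$ satisfies strong approximation off $S$ by Corollary \ref{cor-hecke}. All the $\chi_n$ lie in $\cX_{S\setminus\{2\}}(\Gm)$, so even (ASA) fails off $S\setminus\{2\}$.
\end{exam}

\begin{exam}[A real place]\label{ex-real}
Let $G=\mathrm{PGL}_1(D)$, where $D$ is Hamilton's quaternion algebra over $\Q$, and let $S=\{\infty\}\cup\{p\equiv1\bmod4\}$. Here $\Br_e(G_k)=H^1(k,\Z/2)$ for every field $k\supset\Q$. No quadratic field splits at all places of $S$, so $B_S(G)=0$. The product of Hilbert symbols $g\mapsto\prod_v(-1,\mathrm{Nrd}\,g_v)_v$ is trivial on $G(\Q)$ and on $G(\Q_p)$ for $p\in S$. It is trivial on $G(\R)$, where reduced norms are positive. It is non-trivial on $G(\Q_3)$. So the index of (ASA) is at least $2$, which exceeds $|B_S(G)|$. The reason is that the right kernel in (F4) can be non-trivial over $\R$.
\end{exam}

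\begin{exam}[Insufficiency of the Brauer--Manin obstruction]\label{ex-BM}
Let $T$ be the norm one torus of a cyclic extension of $\Q$ of prime degree $\ell$, so that $d=\ell-1$. Let $S$ be the set of inert primes, which has density $1-1/\ell$. Then $R_S=1$, so $C_S=1$, whereas the Brauer--Manin set contains $T(\R)^+$. After adding $d^2-d+2$ split primes to $S$, the Brauer--Manin obstruction becomes the only one, by Theorem \ref{thm-closure} (2). Nevertheless (ASA) still fails, by Proposition \ref{prp-necessary}.
\end{exam}

\begin{exam}[The remaining case]\label{ex-four}
Let $E$ be a totally real non-Galois cubic field, with embeddings $\sigma_1,\sigma_2,\sigma_3$ and norm one torus $T$. Let $S$ consist of the inert primes and one prime $p$ having exactly two places above it. Then $R_S^{\ess}=1$ and $R_S=R$.

The totally positive $p$-units of $E$ of norm one form a group of rank $3$. The equality $C_S=G^+[R_S]$ for $G=T$ implies that this group is dense in $T(\R)^+\cong\R^2$. No subgroup of rank $2$ can then lie on a line. In other words,
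\[
\log\sigma_1(\alpha)\,\log\sigma_2(\beta)\neq\log\sigma_2(\alpha)\,\log\sigma_1(\beta)
\]
for any two multiplicatively independent elements $\alpha,\beta$ of the group. This is an instance of the four exponentials conjecture, and Theorem \ref{thm-WM} does not reach it.
\end{exam}

\end{document}
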